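\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Tur\'an number for arbitrary odd-balloonings of forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd-ballooning $T_o$ of a forest $T$ is formed by completing every edge of $T$ to an odd cycle, using new vertices for each edge. Zhu and Chen studied $\ex(n,T_o)$ for large $n$ when $T$ is a tree and triangles occur only on certain leaf-edges. We treat every odd-ballooning of every forest. For $n\ge C|V(T_o)|^2$, a range that is best possible up to the absolute constant $C$, we determine $\ex(n,T_o)$ and all extremal graphs in terms of the crosscut number of $T$ and a finite optimization problem independent of $n$. We evaluate this problem under a mild condition, which holds for all the balloonings considered by Zhu and Chen and for every ballooning of a forest with $e(T)\ge\Delta(T)^3$. Examples show that the resulting formula can fail by an arbitrary amount without this condition.
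\end{abstract}

\section{Introduction}
For a graph $G$, we write $e(G)$, $\delta(G)$, $\Delta(G)$ and $\nu(G)$ for its size, minimum degree, maximum degree and matching number. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. Disjoint union and join are denoted by $\cup$ and $+$. Let $S_s$ be the star with $s$ edges, $E_n$ the edgeless graph of order $n$, and $T_2(n)$ the balanced complete bipartite graph of order $n$. Put
\[G(n,q)=E_{q-1}+T_2(n-q+1).\]
The Tur\'an number $\ex(n,\cF)$ is the largest size of an $n$-vertex graph containing no member of the family $\cF$. In particular $\ex(n,\emptyset)=\binom n2$.

Throughout, $T$ is a nonempty forest without isolated vertices. An \emph{odd-ballooning} $T_o$ is obtained by completing each edge of $T$ to an odd cycle, all added vertices being distinct. Following \cite{ZC}, an edge of $T$ is of \emph{Type I} if its cycle is a triangle and of \emph{Type II} otherwise, and $d_I(u)$ counts the edges of Type I at $u$. A \emph{leaf-edge} is an edge containing a leaf.

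The Tur\'an number of $T_o$ was found for stars by Erd\H os, F\"uredi, Gould and Gunderson \cite{EFGG}, Hou, Qiu and Liu \cite{HQL1,HQL2} and Yuan \cite{Y1}, and for paths by Glebov \cite{Gl} and Zhu, Kang and Shan \cite{ZKS}. For a tree with classes $A,B$, where $a=|A|\le|B|$, Zhu and Chen \cite{ZC} call $T_o$ \emph{good} if each edge of Type I joins a vertex of $A$ to a leaf. Let $k$ be the least degree in $A$. Their main theorem states that, if $T_o$ is good and $n$ is sufficiently large, then
\begin{equation}\label{eq:ZC}
\ex(n,T_o)=e(G(n,a))+\ex(a-1,\cB)+(k-1)^2
\end{equation}
for a certain family $\cB$ of forests. For friendship graphs the last term is replaced by that of \cite{EFGG}.

For bipartite graphs ballooned with cycles of length at least five, Zhai and Yuan \cite{ZY} gave upper and lower bounds differing by a constant, and Peng and Xia \cite{PX} obtained exact values for complete bipartite graphs. See \cite{FHLS} for 3-chromatic graphs. If the edges of a tree are replaced by cliques of order at least four, the problem is solved by Liu \cite{Liu}, Wang, Hou, Liu and Ma \cite{WHLM} and Chi and Yuan \cite{CY}.

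We allow any forest and any odd cycle lengths. The linear term is governed by the crosscut number, a parameter from hypergraph Tur\'an problems \cite{FF,KMV}.

\begin{definition}
The \emph{cost} of $S\subseteq V(T)$ is $|S|+e(T-S)$. The \emph{crosscut number} $q=q(T)$ is the least cost of an independent set. An independent set of cost $q$ is \emph{optimal}. Let
\[\cB(T)=\{T[S]: S\subseteq V(T)\text{ has cost less than }q\}.\]
\end{definition}

Here $q$ plays the role of the independent covering number in \cite{CY,Y2,ZY}. It can be smaller than $a$ when $k=1$, and then \eqref{eq:ZC}, as stated in the arXiv version of \cite{ZC}, must be corrected by writing $q$ for $a$; see Section 6. The constant term comes from the following finite problem.

\begin{definition}
A \emph{template} is a graph $\Gamma$ with a partition into possibly empty parts $W,Z_1,Z_2$, where $|W|=q-1$. Its \emph{weight} $\omega(\Gamma)$ is the number of edges inside the parts minus the number of nonadjacent pairs lying in different parts. An \emph{expansion} of $\Gamma$ is obtained by adding independent sets $Y_1,Y_2$ and joining $Y_i$ to every vertex outside $X_i=Y_i\cup Z_i$. It is \emph{balanced} if $|X_1|$ and $|X_2|$ differ by at most one.

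Let $h=|V(T_o)|$. The template is \emph{feasible} if its expansion with $|Y_1|=|Y_2|=h$ is $T_o$-free, in which case all its expansions are. Let $c(T_o)$ be the maximum weight of a feasible template.
\end{definition}

We will see that the maximum exists and is attained with $|Z_1|,|Z_2|\le2e(T)^2$. Our first result has no hypothesis on $T_o$.

\begin{Theorem}\label{main}
There is an absolute constant $C$ such that, for every odd-ballooning $T_o$ of a forest $T$ and every $n\ge Ch^2$,
\[\ex(n,T_o)=e(G(n,q))+c(T_o).\]
The extremal graphs are exactly the balanced $n$-vertex expansions of the feasible templates of weight $c(T_o)$.
\end{Theorem}

To evaluate $c(T_o)$, we distinguish two kinds of forests. We say that $T$ is of the \emph{first kind} if it has a bipartition $A,B$ with no leaf in $A$. Root each component in $A$ and match each vertex of $A$ to a child. This shows that every set has cost at least $|A|$, so $q=|A|$. In this case put
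\[k=\min_{u\in A}d(u)\ge2,\qquad \sigma(u)=\sum_{y:\ uy\text{ of Type I}}(d(y)-1)\le q-1\quad(u\in A).\]
Otherwise $T$ is of the \emph{second kind}. An edge is then \emph{critical} if it lies in $T-I$ for some optimal $I$. Critical edges exist: if $I$ is optimal and $T-I$ is edgeless, then $I$ contains a leaf, whose removal from $I$ does not change the cost.

\begin{definition}
The ballooning $T_o$ is \emph{tame} if one of the following holds.
\begin{itemize}
\item $T$ is of the first kind, and some $u\in A$ of degree $k$ has $\sigma(u)=0$ or $d_I(u)\le2(q-\sigma(u))+1$.
\item $T$ is of the second kind, and some critical edge is of Type II or is a leaf-edge, or some vertex of an optimal set has degree at most $q+2$.
\end{itemize}
\end{definition}

If all edges of Type I are leaf-edges, then $T_o$ is tame. Thus good balloonings are tame. Moreover, \emph{every} ballooning of $T$ is tame if $\Delta(T)\le3$, or if $e(T)\ge\Delta(T)^3$, which gives $q\ge e(T)/\Delta(T)\ge\Delta(T)^2$.

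For $T$ of the first kind, define
\begin{gather*}
\cF=\{kK_2\}\cup\{S_s\cup(d(u)-s)K_2: u\in A,\ \max\{1,d_I(u)\}\le s\le d(u)\},\\
g=\ex(2k-1,\cF),\qquad r=\min\{d(u)-k: u\in A,\ d_I(u)<k\},
\end{gather*}
with $\min\emptyset=\infty$. If no vertex of $B$ has two neighbors of degree $k$, let $\beta=\binom{q-1}2$. Otherwise let $b+2$ be the least degree of such a vertex, and put $\beta=\lfloor(q-1)(b-1)/2\rfloor$ if $b\ge1$ and $\beta=-\infty$ if $b=0$. The parameter $b$ and the construction behind $\beta$ are due to Wang et al.\ \cite{WHLM}.

\begin{Theorem}\label{tame}
Let $T_o$ be tame. If $T$ is of the second kind, then $c(T_o)=\ex(q-1,\cB(T))$. If $T$ is of the first kind, then
\[
c(T_o)=\begin{cases}
\max\left\{\binom{q-1}2+g,\ \beta+k(k-1)\right\}&\text{if $k$ is odd and }r\ge\frac{k-1}2,\\[2pt]
\binom{q-1}2+g&\text{otherwise.}
\end{cases}
\]
\end{Theorem}

\begin{Theorem}\label{gvalue}
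Write $g=(k-1)^2+t$.
\begin{enumerate}
\item[(a)] We have $\min\{r^2,\lfloor\frac{k-1}2\rfloor\}\le t\le\lfloor\frac{k-1}2\rfloor$, and $t=0$ if $r=0$.
\item[(b)] Suppose that $k$ exceeds an absolute constant, that $r\ge1$, and that one vertex $u$ minimizes both $d$ and $d_I$ among the vertices of $A$ with $d_I<k$. Then
\[t=\min\left\{\left\lfloor\tfrac{k-1}2\right\rfloor,\ \max\left\{r^2,\left\lfloor\tfrac{d_I(u)-1}2\right\rfloor\right\}\right\}.\]
\end{enumerate}
\end{Theorem}

Part (a) already determines $g$ unless $0<r^2<\lfloor(k-1)/2\rfloor$. In contrast to \eqref{eq:ZC}, this term depends on vertices of $A$ whose degree is larger than $k$.

The proof in \cite{ZC} uses a theorem of Simonovits \cite{Sim} that requires a linear forest in the decomposition family. This requirement can fail once triangles are allowed everywhere, so we argue directly. Section 2 deals with crosscuts and templates, and Section 3 contains preliminaries and the proof of Theorem \ref{gvalue}. Theorems \ref{main} and \ref{tame} are proved in Sections 4 and 5. Section 6 discusses sharpness.

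\section{Crosscuts and templates of $T_o$}

\begin{Lemma}\label{cross}
There is an optimal set $I$ meeting every component of $T$, together with an edge $ux$, such that $u\in I$ and all neighbors of $u$ other than $x$ are leaves. If $T$ is a star forest, we may take $I$ to consist of one center from each star. Otherwise we may take $x$ to be a non-leaf.
\end{Lemma}
\begin{proof}
This is clear for star forests. Otherwise take any optimal $I$. If a leaf-edge misses $I$, adding its leaf to $I$ preserves independence and cost, so we may assume that $I$ meets all leaf-edges. Let $z_0z_1z_2z_3\cdots$ be a longest path. Take $(u,x)=(z_0,z_1)$ if $z_0\in I$, and $(u,x)=(z_1,z_2)$ otherwise.
\end{proof}

\begin{Lemma}\label{flip}
There are a set $\Lambda$ of leaves and an independent set $I'$ of cost at most $q-1$ in $T'=T-\Lambda$, such that all neighbors of $\Lambda$ are isolated vertices of $T'-I'$.
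\end{Lemma}
\begin{proof}
Let $I\neq\emptyset$ be optimal and $R=E(T-I)$. Delete the edges of $R$ from $T$, and let $T_0$ be a component of the result that meets $I$. Put $I_0=V(T_0)\cap I$ and $J_0=V(T_0)\setminus I$. As $T$ is acyclic, $J_0$ is independent in $T$. Let $R_0$ be the set of edges of $R$ meeting $J_0$, let $\Lambda$ be the set of leaves of $T$ in $J_0$, and put $I'=(I\setminus I_0)\cup(J_0\setminus\Lambda)$.

Then $I'$ is independent and $E(T'-I')=R\setminus R_0$. The neighbors of $\Lambda$ lie in $I_0$, so they are isolated in $T'-I'$. The bound on the cost follows from
\[|J_0\setminus\Lambda|\le\sum_{x\in J_0}(d(x)-1)=e(T_0)+|R_0|-|J_0|=|I_0|+|R_0|-1.\qedhere\]
\end{proof}

Let $T^\triangle$ be the ballooning whose cycles are all triangles. We call the added vertex of a triangle its \emph{apex}. Given disjoint vertex sets $W,X_1,X_2$, a triangle in their union is \emph{crossing} if it meets both $X_1$ and $X_2$. A copy of $T^\triangle$ is crossing if all its triangles are. In such a copy, each triangle has an edge outside $T$ joining two of the three sets. In an expansion with $|Y_i|\ge h$, this edge can be replaced by an odd path of the required length through unused vertices of $Y_1\cup Y_2$. We call this \emph{lengthening}. Thus a crossing $T^\triangle$ yields a copy of $T_o$.

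Suppose that $I'$ is an independent set of cost at most $|W|$ in a forest $T'$, and that $T'-I'$ is properly colored with $1$ and $2$. The \emph{standard embedding} sends $I'$ and the apexes over the edges of $T'-I'$ injectively into $W$, in any way we like. It sends color $i$ into $Y_i$. Each remaining apex goes into the set $Y_i$ not yet met by its triangle. This gives a crossing copy of $(T')^\triangle$.

For a template $\Gamma$, write $H_i=\Gamma[Z_i]$.

\begin{Lemma}\label{temp}
If $\Gamma$ is feasible, then $\Gamma[W]$ is $\cB(T)$-free, $\nu(H_i)<e(T)$, and $\Delta(H_i)<d_T(u)$ for each vertex $u$ of an optimal set. Conversely, $\Gamma$ is feasible if $Z_1=Z_2=\emptyset$ and $\Gamma[W]$ is $\cB(T)$-free.
\end{Lemma}
\begin{proof}
Suppose that $T[S]\subseteq\Gamma[W]$, where $S$ has cost less than $q$. Place in $W$ the set $S$ and one added vertex from the cycle of each edge of $T-S$. The rest of $T_o$ is a forest, which embeds in $Y_1\cup Y_2$. Conversely, suppose that $Z_1=Z_2=\emptyset$ and an expansion contains $T_o$. Then $W$ meets every cycle of $T_o$, so $S=V(T)\cap W$ has cost less than $q$.

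If $\nu(H_1)\ge e(T)$, take the standard embedding of the forest $T'$ from Lemma \ref{flip}, with all neighbors of $\Lambda$ colored $2$. Disjoint edges of $H_1$ complete it to a crossing $T^\triangle$.

Finally, let $u$ belong to an optimal set $I$, and suppose $d_{H_1}(v)\ge d_T(u)$. The neighbors of $u$ lie in different components of $T-I$, so all can be colored $2$ in a standard embedding of $T-u$ using $I-u$. Map $u$ to $v$, and the apexes at $u$ to neighbors of $v$ in $H_1$. This is again a crossing $T^\triangle$. The same arguments apply to $H_2$.
\end{proof}

Every member of $\cB(T)$ has an edge, so there is a feasible template of weight $0$. Deleting an isolated vertex of $H_i$ preserves feasibility and does not decrease the weight. By Lemma \ref{temp}, at most $2\nu(H_i)\Delta(H_i)\le2e(T)^2$ vertices of $H_i$ are non-isolated. Hence $c(T_o)\ge0$ exists and is attained with $|Z_i|\le2e(T)^2$.

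\section{Preliminaries}

The first lemma combines a standard edge-deletion argument, as in \cite{KMV}, with averaging over neighborhoods.

\begin{Lemma}\label{cut}
If $G$ is $T_o$-free of order $n$ and $e(G)\ge\lfloor n^2/4\rfloor$, then $V(G)$ can be split into two classes with at most $4hn$ edges inside the classes.
\end{Lemma}
\begin{proof}
Suppose a graph has an edge, and each of its edges lies in at least $h$ triangles. Then it contains $T_o$: embed $T$ edge by edge, complete each edge to a triangle, and enlarge the cycle by repeatedly replacing an edge outside $T$ with a path through an unused common neighbor of its ends.

We can therefore delete all edges of $G$ one by one, each lying in fewer than $h$ triangles when deleted. So $G$ has $\tau\le hn^2/2$ triangles. The average size of the cut between $N(v)$ and its complement is
\[\frac1n\Big(\sum_vd(v)^2-6\tau\Big)\ge\frac{4e(G)^2}{n^2}-3hn\ge e(G)-1-3hn.\qedhere\]
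\end{proof}

We use the bound $e(H)\le\nu(H)(\Delta(H)+1)$ of Chv\'atal and Hanson \cite{CH}. We also use the following form of the Gallai--Edmonds theorem \cite[Section 2.2]{Di}. Every graph $H$ has a vertex set $S$ such that the components $C_j$ of $H-S$ are factor-critical, of orders $2m_j+1$ say, and $\nu(H)=|S|+\sum m_j$. The next lemma is essentially from \cite{EFGG}.

\begin{Lemma}\label{count}
If $\Delta(H)\le D$ and $s\ge0$, then $\sum_v\min\{d(v),s\}\le\nu(H)\max\{D+s,2s+2\}$.
\end{Lemma}
\begin{proof}
Each vertex of $S$ contributes at most $s$ itself and at most $D$ to other degrees. Apart from this, $C_j$ contributes at most $(2m_j+1)\min\{2m_j,s\}\le m_j(2s+2)$.
\end{proof}

Following \cite{HQL1}, we consider the quantity
\[\varphi_H(v)=d_H(v)+\nu(H-N[v]).\]
It is the largest number of edges in a disjoint union of a matching and a (possibly trivial) star centered at $v$. In particular $\varphi_H(v)\ge\nu(H)$.

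\begin{Lemma}[cf.\ \cite{HQL1,ZC}]\label{square}
Suppose $\Delta(H),\nu(H)\le s$, and $\varphi_H(v)\le s$ whenever $d(v)=s$. Then $e(H)\le s^2$. In particular this holds if $\varphi_H(v)\le s$ for all $v$.
\end{Lemma}
\begin{proof}
If $\Delta(H)<s$, use the Chv\'atal--Hanson bound. If $d(v)=s$, then $N(v)$ meets all edges.
\end{proof}

For the rest of this section, $T$ is of the first kind and $D=k-1$. A graph $H$ is $\cF$-free if and only if $\nu(H)\le D$ and
\begin{equation}\label{adm}
d_H(v)\ge d_I(u)\ \Longrightarrow\ \varphi_H(v)<d_T(u)\qquad(v\in V(H),\ u\in A).
\end{equation}
Such a graph has $\Delta(H)\le D$.

\medskip\noindent\textbf{A construction.} Let $0\le t\le D/2$. Take disjoint sets $L,R$ of sizes $D+1$ and $D$, and a graph $F$ on $L$ with $t$ edges. Partition $R$ into sets $R_x$, $x\in L$, with $|R_x|\ge d_F(x)$. Join each $x\in L$ to $R\setminus R_x$. The resulting graph $H(F)$ has $2k-1$ vertices and $D^2+t$ edges, and its maximum degree and matching number are at most $D$. Since $L$ meets all edges, and $R$ meets all edges outside $F$,
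\[\varphi_{H(F)}(y)\le D+1\quad(y\in R),\qquad \varphi_{H(F)}(x)\le D+\varphi_F(x)\quad(x\in L).\]
Suppose $r\ge1$. If the edges of $F$ form a subgraph of $K_{r,r}$, then $H(F)$ is $\cF$-free by \eqref{adm}. If they form a star with center $z$ and $|R_z|=D-t$, then $z$ has degree $2t$ and $\varphi(z)\le D+t$, while $\varphi\le D+1$ elsewhere. Consequently,
\begin{equation}\label{star}
g\ge D^2+t\quad\text{if $r\ge1$ and every $u\in A$ with $d_I(u)\le2t$ has $d(u)>D+t$.}
\end{equation}

\begin{Lemma}\label{stab}
Let $D$ exceed an absolute constant and let $s\ge1$ be an integer. Suppose that $H$ has $2D+1$ vertices and $D^2+t$ edges, that $\Delta(H)\le D$, and that $\varphi_H(v)\le D+s$ for all $v$. Then $t\le s^2$.
\end{Lemma}
\begin{proof}
Suppose $t>s^2$. The deficiencies $f(x)=D-d(x)$ sum to $D-2t$. Hence $s<\sqrt D$ and $\delta(H)\ge2t\ge2s+2$. At most one vertex has degree at most $D/2$; call it $x_0$ if it exists.

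We first find a partition with small degrees inside its classes. Take $v$ of degree $D$, and put $R_0=N(v)$ and $L_0=V(H)\setminus R_0$. Since $\varphi_H(v)\le D+s$, there is an independent set $J\subseteq L_0$ with $|J|\ge D+1-2s$. Each $x\in J$ misses at most $2s+f(x)$ vertices of $R_0$.

Given any vertex $z$, apply K\"onig's theorem between $R_0\setminus N[z]$ and $J\setminus N[z]$. We obtain subsets $P$ and $Q$ of these two sets, with no edges between them, such that
\[D+s\ge\varphi_H(z)\ge|R_0|+|J|-1-|P|-|Q|.\]
Thus $|P|+|Q|\ge D-3s$. Summing deficiencies over $Q$ gives $|Q|(|P|-2s)\le D$. For large $D$ it follows that $|Q|\le1$ or $|P|\le2s+1$. So $z$ has only $O(s)$ neighbors in one of $R_0,L_0$.

Counting degrees in $R_0$ gives $e(H[R_0])\le e(H[L_0])\le2sD$. Hence only $O(s)$ vertices other than $x_0$ have their $O(s)$ neighbors in the class opposite to their own. Move these vertices to the opposite class. If $x_0$ exists, take it out and put it into the larger remaining class; in a tie, choose a class containing at most half of its neighbors. We obtain classes $L,R$ with $|R|=D-i$ and $0\le i=O(s)$, where $x_0\in L$ if it exists. Each $x\ne x_0$ has $O(s)$ neighbors in its own class. It therefore misses at most $f(x)+O(s)\le D/2+O(s)$ vertices of the other class.

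We have $e(H[L])\ge e(H)-D|R|=t+iD$. Let $F=H[L]$, with $x_0$ deleted if it exists and $i>0$. Then $e(F)\ge t+iD/2>(s+i)^2$. By Lemma \ref{square}, some $z$ has $\varphi_F(z)\ge s+i+1$. Choose in $F$ a star at $z$ with $j=\min\{d_F(z),s+i+1\}$ edges and a disjoint matching with $s+i+1-j$ edges. Their vertex set $U$ has size $2s+2i+3-j$.

If $R\setminus N(z)$ could be matched into $L\setminus U$, then $\varphi_H(z)\ge s+i+1+|R|>D+s$. So Hall's theorem gives a nonempty $P\subseteq R\setminus N(z)$ and a set $Q\subseteq L\setminus U$, with no edges between them and $|P|+|Q|>|L\setminus U|$. Any vertex of $P$ shows that $|Q|\le D/2+O(s)$, so $|P|\ge D/3$. Then some vertex of $P$ has deficiency at most $3$, whence $|Q|=O(s)$ and $|P|\ge D-O(s)$.

Every vertex of $Q\cup\{z\}$ misses all of $P$. Therefore $Q=\emptyset$, $z=x_0$ and $i=0$. Now $z$ has at most $D-|P|\le|U|-2=2s+1-j$ neighbors in $R$. If $j=s+1$, the tie-breaking rule gives $d(z)\le2s$. Otherwise $j=d_F(z)$ and $d(z)\le2s+1$. Both contradict $\delta(H)\ge2s+2$.
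\end{proof}

\begin{proof}[Proof of Theorem \ref{gvalue}]
The graph $K_{D,D}\cup K_1$ is $\cF$-free, and $g\le\lfloor D(2D+1)/2\rfloor$. The rest of (a) follows from the construction and Lemma \ref{square}. The lower bound in (b) follows from (a) and \eqref{star}.

For the upper bound in (b), take an $\cF$-free graph with $2D+1$ vertices and $D^2+t$ edges. Its minimum degree is at least $2t$. So either $2t<d_I(u)$, or \eqref{adm} gives $\varphi\le D+r$ everywhere. In the latter case $t\le r^2$ by Lemma \ref{stab}.
\end{proof}

Allowing more than $2k-1$ vertices helps in only one situation.

\begin{Lemma}\label{reduce}
Let $H$ be $\cF$-free, without isolated vertices, and with $e(H)>g$. Then $k$ is odd, $r\ge D/2$, and $H$ is a spanning subgraph of $2K_k$.
\end{Lemma}
\begin{proof}
Write $e(H)=D^2+t$, so that $t\ge1$. Then $\nu(H)=D$ by the Chv\'atal--Hanson bound, and $r\ge1$ by Lemma \ref{square}. Take $S,C_j,m_j$ from the Gallai--Edmonds theorem and put $x_j=e(C_j)-Dm_j\le D/2$. Then
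\begin{equation}\label{excess}
t\le\sum_jx_j-\sum_{v\in S}(D-d(v)),
\end{equation}
and $x_j>0$ implies $m_j\ge D/2$.

If two of the $x_j$ are positive, then $H$ consists of these two components, each of order $k$. Each has more than $D^2/2$ edges, and hence a vertex of degree $D$. Such a vertex has $\varphi_H=3D/2$, so $r\ge D/2$ by \eqref{adm}. This is the desired conclusion.

Otherwise exactly one $x_j$ is positive, say $x_1$. Then $t\le x_1\le D/2\le m_1$. Theorem \ref{gvalue}(a) gives $g\ge D^2+1$, so $t\ge2$. Also $m_1<D$, since otherwise $H$ has only $2k-1$ vertices. We find a vertex $v$ with $d(v)\ge2t$ and $\varphi_H(v)\ge D+t$. By \eqref{adm} and \eqref{star}, this gives the contradiction $g\ge D^2+t$.

First suppose that another component, say $C_2$, is nontrivial. Write $\Delta(C_2)=D-\eta\ge2$. By \eqref{excess} we have $x_2\ge t-D/2$, and hence
\[(D-\eta+1)\eta\le(2m_2+1)\eta\le2D-2t.\]
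As $t\ge2$, this forces $\eta\le1$. If $\eta=1$, then $t<D/2$, since otherwise $2m_2+1=D=2t$. In either case, a vertex $v$ of maximum degree in $C_2$ has $d(v)\ge2t$ and $\varphi_H(v)\ge D-\eta+m_1\ge D+t$.

In the remaining case $|S|=D-m_1\ge1$. At most $D-2x_1$ edges leave $C_1$, so some $v\in S$ has $j\le(D-2x_1)/|S|$ neighbors in $C_1$. We have $m_1-j\ge x_1$: use $m_1=D-1$ if $|S|=1$, and $m_1\ge D/2$ if $|S|\ge2$. By \eqref{excess}, $d(v)\ge D-x_1+t\ge2t$. Finally, $\varphi_H(v)\ge d(v)+m_1-j\ge D+t$.
\end{proof}

\section{The proof of Theorem \ref{main}}
All implicit constants in this section are absolute. Put
\[\Phi(n)=e(G(n,q))=\frac{n^2}4+\frac{(q-1)n}2-O(h^2).\]
In the range of $n$ considered, $\Phi(n)\ge\lfloor n^2/4\rfloor$ and $\Phi(n)-\Phi(n-1)\ge\lfloor n/2\rfloor$.

\subsection{Lower bound of $\ex(n,T_o)$}
An $n$-vertex expansion of $\Gamma$ has
\begin{equation}\label{size}
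(q-1)(n-q+1)+|X_1||X_2|+\omega(\Gamma)\le\Phi(n)+\omega(\Gamma)
\end{equation}
edges, with equality exactly when it is balanced. Some feasible template of weight $c(T_o)$ has $O(h^2)$ vertices. Hence $\ex(n,T_o)\ge\Phi(n)+c(T_o)$.

\subsection{Upper bound of $\ex(n,T_o)$}

\begin{Lemma}\label{structure}
There is an absolute constant $C_0$ with the following property. If $G$ is $T_o$-free of order $n\ge C_0h^2$, with $e(G)\ge\Phi(n)$ and $\delta(G)\ge n/2-10h$, then $G$ is an expansion of a feasible template.
\end{Lemma}

We first deduce the theorem, taking $C\ge2C_0$ large. Start with an extremal graph. As long as the current graph, of order $m$, has a vertex of degree less than $m/2-10h$, delete one. Each deletion increases the surplus of the size over $\Phi(m)$ by more than $9h$. By Lemma \ref{cut}, this surplus is at most $4hm+1$, so the process stops with $m\ge n/2$. By Lemma \ref{structure} and \eqref{size}, the final surplus is at most $c(T_o)$. The initial surplus was at least $c(T_o)$. So no vertex was deleted, and the graph is a balanced expansion of a feasible template of weight $c(T_o)$.

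It remains to prove Lemma \ref{structure}. Take the classes $V_1,V_2$ from Lemma \ref{cut}. The \emph{inner degree} of a vertex is the number of its neighbors in its own class. Since $|V_1||V_2|\ge n^2/4-5hn$, both classes have at least $n/3$ vertices. Each therefore contains a vertex of inner degree at most $24h$. The minimum degree now gives $\big||V_i|-n/2\big|\le34h$. Thus a vertex of inner degree $d$ misses at most $d+44h$ vertices of the other class. Let $V_0$ be the set of vertices of inner degree greater than $802h$.

\begin{Claim}
$|V_0|\le804h$.
\end{Claim}
\begin{proof}
The set $V^+$ of vertices of inner degree at least $n/100$ has size at most $800h$. Every other vertex misses at most $n/50$ vertices of the opposite class. If the claim fails, we may assume that $(V_0\cap V_1)\setminus V^+$ contains a set $U$ of size $2h$. For each $v\in U$, fix a set $N_v$ of $2h$ neighbors in $V_1\setminus V^+$.

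Say that $y\in V_2$ \emph{serves} $v$ if it is adjacent to $v$ and to at least $h$ vertices of $N_v$. At most $3n/50$ vertices of $V_2$ fail to serve a given $v$. So at most $6n/50$ serve fewer than $h$ vertices of $U$. Let $U'$ consist of the remaining vertices of $V_2\setminus V^+$.

Embed $T^\triangle$ greedily, with the classes of a bipartition of $T$ in $U$ and $U'$. To extend from $v\in U$, choose an unused apex in $N_v$ and then an unused common neighbor in $U'$. To extend from $y\in U'$, choose an unused vertex $v$ served by $y$ and then an unused apex in $N_v\cap N(y)$. The triangles can then be lengthened greedily between $V_1\setminus V^+$ and $V_2\setminus V^+$. This gives $T_o$, a contradiction.
\end{proof}

Put $X_i=V_i\setminus V_0$, $G_i=G[X_i]$ and $\lambda=10^4h$. Then $\Delta(G_i)\le802h$, and each vertex of $X_i$ misses fewer than $10^3h$ vertices of $X_{3-i}$. Let $W$ be the set of vertices of $V_0$ with at least $\lambda$ neighbors in each $X_i$, and let $w=|W|$. A vertex of $X_i$ and a vertex of $X_i\cup W$ have more than $h$ common neighbors in $X_{3-i}$. Crossing triangles can therefore be lengthened greedily, so $G$ has no crossing $T^\triangle$.

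The vertices of $V_0\setminus W$ have degree at most $n/2+O(h)$, and $|X_1||X_2|\le(n-|V_0|)^2/4$. Comparing with $\Phi(n)$ gives
\begin{equation}\label{basic}
e(G_1)+e(G_2)+e(W,X_1)+e(W,X_2)\ge(q-1+w)\frac n2-O(h^2).
\end{equation}

Let $p_i\ge0$ be the largest integer for which there are sets $X_i^*\subseteq X_i$ and $W_i\subseteq W$ such that $|X_i^*|\ge\lambda$, each vertex of $X_i^*$ has at least $p_i$ neighbors in $W_i$, and each vertex of $W_i$ has at least $\lambda$ neighbors in $X_i^*$. Fix such sets, and put $p=p_1+p_2-w$. Clearly $p\le p_i\le w$.

By maximality, we can exhaust the bipartite graph between $W$ and $X_i$ by repeatedly deleting a vertex of $X_i$ of degree at most $p_i$, or a vertex of $W$ of degree less than $\lambda$. Call an edge \emph{retained} if it disappears in a deletion of the former sort. All but $\lambda w=O(h^2)$ edges are retained, and each vertex of $X_i$ lies on at most $p_i$ retained edges. In particular,
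\begin{equation}\label{pi}
e(W,X_i)\le p_in/2+O(h^2).
\end{equation}

\begin{Claim}\label{virtual}
Let $I'$ be an independent set of cost $s\le p$ in a subforest $T'$ of $T$, and color $T'-I'$ properly with $1$ and $2$. Then $G$ has a crossing $(T')^\triangle$ that uses exactly $s$ vertices of $W$ and has color $i$ in $X_i^*$.
\end{Claim}
\begin{proof}
Any $x\in X_1^*$ and $y\in X_2^*$ have at least $p$ common neighbors in $W^*=W_1\cap W_2$. We embed greedily, placing $I'$ and the apexes over $T'-I'$ in $W^*$. Start each component at any unused vertex of the appropriate set.

To extend from $x\in X_i^*$, choose an unused neighbor in $X_{3-i}^*$, and then an unused common neighbor in $W^*$. To extend from a vertex of $W^*$, choose two adjacent unused neighbors, one in each $X_i^*$. In both cases, one of the two new vertices is in the set prescribed for the next vertex of $T'$, and the other is the apex.
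\end{proof}

Call $G_i$ \emph{large} if $e(G_i)>802h\lambda$. A large $G_i$ still has an edge after any $\lambda$ vertices are deleted. So at any stage of an embedding, each vertex of $X_{3-i}$ forms a triangle with an edge of $G_i$ whose ends are unused. If both $G_i$ were large, we could embed a crossing $T^\triangle$ greedily, alternating between $X_1$ and $X_2$. We may thus assume that $G_2$ is not large.

\begin{Claim}\label{small}
$G_1$ is not large.
\end{Claim}
\begin{proof}
Suppose that it is. If $p\ge q-1$, apply Claim \ref{virtual} to the forest $T'$ of Lemma \ref{flip}, coloring the neighbors of $\Lambda$ with $2$. Edges of $G_1$ then complete a crossing $T^\triangle$. Hence $p\le q-2$.

Put $Q=q-1+w-p_2$, so that $Q\ge q-1$ and $p_1\le Q-1$. Let $J$ be the graph on $X_1\cup W$ formed by $G_1$ and the retained edges between $W$ and $X_1$. By \eqref{basic} and \eqref{pi},
\begin{equation}\label{eJ}
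e(J)\ge Q|X_1|-O(h^2).
\end{equation}
For $U\subseteq X_1$ with $|U|\le\lambda$, obtain $J_U$ from $J-U$ by repeatedly deleting vertices of $X_1$ of degree less than $Q$ and vertices of $W$ of degree less than $\lambda$. Since $p_1<Q$, each surviving vertex of $X_1$ has a surviving neighbor in $X_1$. Moreover, some vertex of $X_1$ has degree at least $Q+1$ in $J_U$. Otherwise each surviving vertex of $X_1$ would account for at most $Q-\frac12$ edges, giving $e(J)\le(Q-\frac12)|X_1|+O(h^2)$, contrary to \eqref{eJ}.

Take $I,u,x$ from Lemma \ref{cross}. For each component $K$ of $T-I$, let $K^+\subseteq T^\triangle$ be obtained from $K$ by adding, for each edge $yv$ with $y\in V(K)$ and $v\in I$, the edge from $y$ to the apex over $yv$. The trees $K^+$ are disjoint, and together they contain exactly one edge of each triangle. Contracting all the components $K$ in $T$ leaves a forest, so
\begin{equation}\label{steps}
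\sum_K(e(K^+)-1)\le e(T-I)+|I|-1=q-1\le Q.
\end{equation}
We will embed the trees $K^+$ in $J$, and all other vertices of $T^\triangle$ in $X_2$. If $T$ is a star forest, each $K^+$ is a single edge, and it suffices that $G_1$ is large. So assume that $x$ is not a leaf.

Root the component of $T$ containing $x$ at $x$. Root the other components at vertices of $I$, and place these roots in $X_2$. We treat the trees $K^+$ one at a time, moving away from the roots. Each begins with an \emph{initial edge} inside $X_1$. It then grows by \emph{steps}, each adding one vertex, within a graph $J_U$ chosen as follows.
\begin{itemize}
\item The first tree is the one containing $x$. Take $U=\emptyset$, and map $x$ to a vertex of $X_1$ of degree at least $Q+1$ in $J_\emptyset$. The initial edge is an edge at $x$ outside the triangle on $xu$. We postpone the step belonging to $xu$, and everything below $u$, until the end.
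\item Every other $K$ has a parent $v\in I$, already placed in $X_2$. Let $U$ consist of the used vertices of $X_1$, the non-neighbors of $v$ in $X_1$, and the neighbors of $x$ in $X_1$. Then $|U|\le\lambda$. The initial edge is the edge of $K^+$ that forms a triangle with $v$. Map it to any edge of $J_U$ inside $X_1$.
\end{itemize}
Whenever the triangle of a newly embedded edge is incomplete, complete it with an unused common neighbor in $X_2$.

We check that all steps are possible. A step from a vertex of $W$ has $\lambda>h$ candidates. Suppose that the $j$th step overall starts from $z\in X_1$. Each used neighbor of $z$ in the relevant $J_U$ was added in an earlier step or lies on the initial edge of the current tree. This also holds for the postponed step, since later initial edges avoid the neighbors of $x$. There are $j+1$ such vertices, and $z$ is one of them. So at most $j$ neighbors of $z$ are used.

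By \eqref{steps}, $j\le Q-1$ for all steps except the postponed one, while $z$ has degree at least $Q$. The postponed step has $j\le Q$ and starts from a vertex of degree at least $Q+1$. Only leaves lie below $u$, and they need no steps. We obtain a crossing $T^\triangle$, a contradiction.
\end{proof}

\begin{Claim}
$w=q-1$.
\end{Claim}
\begin{proof}
Claim \ref{small}, \eqref{basic} and \eqref{pi} give $w\ge p\ge q-1$. If $w\ge q$, then $p_1+p_2\ge2q-1$, so we may assume $p_1\ge q$. Take $I,u,x$ from Lemma \ref{cross}, and obtain $T'$ by deleting $u$ and its neighbors other than $x$. Apply Claim \ref{virtual} to $T'$ and $I-u$, with $x$ colored $1$. Only $q-1$ vertices of $W$ are used, so we can map $u$ to an unused neighbor of $x$ in $W$. The triangles at $u$ are now completed greedily, giving a crossing $T^\triangle$.
\end{proof}

Add each vertex of $V_0\setminus W$ to a set $X_i$ in which it has fewer than $\lambda$ neighbors. We get a partition $W,X_1',X_2'$ of $V(G)$ with $O(h^2)$ edges inside the parts. At most $\Phi(n)\le e(G)$ pairs lie in different parts, so only $O(h^2)$ of them are nonadjacent. Let $Z_i$ consist of the vertices of $X_i'$ lying in such a nonadjacent pair or on an edge inside $X_i'$. Then $G$ is an expansion of $G[W\cup Z_1\cup Z_2]$ with $|Y_i|\ge n/2-O(h^2)\ge h$. This template is therefore feasible. Lemma \ref{structure} and Theorem \ref{main} are proved. \qed

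\section{The proof of Theorem \ref{tame}}

\subsection{Lower bound of $c(T_o)$}
For the second kind, the bound follows from Lemma \ref{temp}. Let $T$ be of the first kind. Consider a template in which $Z_2=\emptyset$, the graph $H=H_1$ is $\cF$-free, and $W$ is completely joined to $Z_1$. Suppose that an expansion contains $T_o$. Call an edge of $T$ \emph{free} if its cycle avoids $W$. Such a cycle contains an edge of $H$. Put $A'=A\setminus W$ and $|A'|=j+1$. Then $|W\setminus A|=j\ge0$.

We claim that no $u\in A'$ has all its edges free. If it does, choose an edge of $H$ from each cycle at $u$, containing $u$ whenever possible. If $u\in Y_2$, we obtain $d(u)\ge k$ disjoint edges. If $u\in X_1$, each triangle at $u$ supplies an edge containing $u$, since $Y_2$ is independent. In both cases $H$ contains a member of $\cF$, which proves the claim.

Let $B'$ be the set of vertices joined to $A'$ by a free edge. Since $T$ is a forest, $|N_T(A')|\ge\sum_{u\in A'}d(u)-j$. For each $y\in N_T(A')\setminus B'$, the set $W\setminus A$ contains $y$ or an added vertex of a cycle at $y$. Hence $|N_T(A')\setminus B'|\le j$, and
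\[|B'|\ge\sum_{u\in A'}d(u)-2j.\]
Choose one free edge at each vertex of $B'$. Since $|B'|\ge d(u)$ for every $u\in A'$, the claim shows that these edges meet at least two vertices of $A'$. In particular $j\ge1$.

If $s\ge1$ chosen edges meet $u\in A'$, their cycles contain at least $s+1$ vertices of $H$. The chosen cycles at different vertices of $A'$ are disjoint. Therefore
\[|V(H)|\ge|B'|+2\ge\sum_{u\in A'}d(u)-2j+2\ge2k+(j-1)(k-2).\]
So the template is feasible whenever $|V(H)|=2k-1$, even if $W$ is a clique. This gives $c(T_o)\ge\binom{q-1}2+g$.

Now let $k$ be odd and $r\ge(k-1)/2$. By \eqref{adm} we may take $H=2K_k$, and then equality must hold throughout. Thus $A'$ consists of two vertices of degree $k$. They have a common neighbor $y$, because $|N_T(A')|\le|B'|+1=2k-1$. By the claim, the single vertex of $W\setminus A$ lies on a cycle at each of them, so it is $y$. Its other $d(y)-2\ge b$ neighbors lie in $W$. Hence the template is feasible if no such $y$ exists, or if $\Delta(\Gamma[W])\le b-1$. Taking $\Gamma[W]$ complete or almost $(b-1)$-regular, respectively, gives $c(T_o)\ge\beta+k(k-1)$.

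\subsection{Upper bound of $c(T_o)$}
Let $\Gamma$ be a feasible template of maximum weight and, subject to this, of minimum order. For $v\in Z_i$, let $d^*(v)=d_{H_i}(v)$. Let $m(v)$ and $\mu(v)$ count the non-neighbors of $v$ in $Z_{3-i}$ and in $W$, respectively. Deleting $v$ preserves feasibility, so $d^*(v)>m(v)+\mu(v)$. Write $\omega(\Gamma)=e(\Gamma[W])+\omega'$, where
\begin{equation}\label{omega}
\omega'=\sum_{v\in Z_1\cup Z_2}\left(\frac{d^*(v)-m(v)}2-\mu(v)\right).
\end{equation}

\noindent\textbf{Forests of the second kind.} By Lemma \ref{temp}, it suffices to prove $\omega'\le0$. Let $xy$ be any critical edge, with $d(x)\le d(y)$, and let $I$ be an optimal set missing it. Suppose $vv'\in E(H_1)$; the case of $H_2$ is symmetric. The set $I$ has cost $q-1$ in $T-xy$. Take a standard embedding of $T-xy$ with $x$ colored $1$ and $y$ colored $2$.

If $xy$ is of Type II, we complete its cycle by a path that starts $y,v,v'$ and then alternates between $Y_2$ and $Y_1$. Suppose it is of Type I. If $v$ has at least $d(x)-1$ neighbors in $W$, we use them for the triangles at $x$, move $x$ to $v$, and take $v'$ as the apex over $xy$. Both outcomes contradict feasibility.

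So $Z_1=Z_2=\emptyset$ if some critical edge is of Type II or is a leaf-edge. Otherwise every $v\in Z_1\cup Z_2$ has at most $d(x)-2$ neighbors in $W$. The $d(x)+d(y)-2$ other triangles at $x$ and $y$ use distinct vertices of $W$, so $d(x)-1\le(q-1)/2$. Hence $\mu(v)\ge(q+1)/2$. Tameness and Lemma \ref{temp} give $d^*(v)\le q+1$, and so $\omega'\le0$.

\medskip\noindent\textbf{Forests of the first kind.} Put $D=k-1$.

\begin{Claim}\label{embed}
Let $u\in A$, and let $v\in X_i$ in an expansion of $\Gamma$. It is impossible to assign to each edge $uy$ of $T$ an edge $xx'$ of $H_1\cup H_2$, so that any two assigned edges share no vertex other than $v$, and each satisfies one of the following:
\begin{enumerate}
\item[(1)] $x'=v$;
\item[(2)] $uy$ is of Type II and $xx'\in E(H_i-v)$;
\item[(3)] $uy$ is of Type II, $xx'\in E(H_{3-i})$, and $x$ is adjacent to $v$;
\item[(4)] $uy$ is of Type I, $xx'\in E(H_{3-i})$, both $x$ and $x'$ are adjacent to $v$, and $x$ has at least $\sigma(u)$ neighbors in $W$.
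\end{enumerate}
\end{Claim}
\begin{proof}
Suppose there is such an assignment, with $i=1$. Map $u$ to $v$, map $y$ to $x$ in case (4), and map the rest of $B$ into $Y_2$. The vertices $y$ in case (4) have disjoint neighborhoods in $A-u$, of total size at most $\sigma(u)$. So we can greedily map $A-u$ onto $W$ to obtain a copy of $T$.

In the four cases, $uy$ lies on the cycle $vxy$; $vzxx'y$ with $z\in Y_2$; $vxx'zy$ with $z\in Y_1$; or $vx'x$. Every other edge of $T$ forms a triangle with a new vertex of $Y_1$. Lengthening these cycles gives $T_o$.
\end{proof}

Write $s^+=\max\{s,0\}$. Assigning the edges of Type I to edges at $v$, we obtain, for $u\in A$ and $v\in Z_i$,
\begin{equation}\label{heavy}
d^*(v)\ge d_I(u)\ \Longrightarrow\ \varphi_{H_i}(v)+\big(\nu(H_{3-i})-\lfloor m(v)/2\rfloor\big)^+<d(u).
\end{equation}
In particular $H_i$ satisfies \eqref{adm}, and $\Delta(H_i)\le D$.

From now on, let $u$ be a vertex of degree $k$ witnessing tameness. Call $v\in Z_1\cup Z_2$ \emph{poor} if it has fewer than $\sigma(u)$ neighbors in $W$. There are no poor vertices if $\sigma(u)=0$. Thus tameness gives
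\begin{equation}\label{poor}
2\mu(v)\ge2(q-\sigma(u))\ge d_I(u)-1\qquad\text{for every poor }v.
\end{equation}
Obtain $H_i'$ from $H_i$ by deleting the edges with two poor ends, and put $\alpha_i=\nu(H_i')$. Claim \ref{embed} gives
\begin{equation}\label{light}
\alpha_i\le D,\qquad d^*(v)-m(v)+\alpha_{3-i}\le D\quad(v\in Z_i).
\end{equation}
The next claim adapts the counting in \cite{EFGG,ZC} to the presence of poor vertices.

\begin{Claim}
If $Z_1$ and $Z_2$ are both nonempty, then $\omega'\le D^2$.
\end{Claim}
\begin{proof}
Let $\theta\ge1$ be the maximum of $d^*(v)-m(v)$, attained at $v\in Z_1$, say. Then $m(v)\le D-\theta$.

First suppose $\theta\ge d_I(u)$. By \eqref{heavy}, we have $\theta\le D-1$, since $H_2$ has an edge. Also $\nu(H_1)+\nu(H_2)\le D+\lfloor(D-\theta)/2\rfloor$. Lemma \ref{count} gives
\[2\omega'\le\left(D+\left\lfloor\tfrac{D-\theta}2\right\rfloor\right)\max\{D+\theta,2\theta+2\}.\]
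The right side equals $2D^2$ if $\theta=D-1$. Otherwise it is at most $(3D-\theta)(D+\theta)/2\le2D^2$.

Now suppose $\theta<d_I(u)$. By \eqref{poor}, poor vertices contribute at most $0$ to \eqref{omega}. Each other vertex has the same degree in $H_i'$ as in $H_i$. By \eqref{light}, $\alpha_1,\alpha_2\le D-1$. Put $P=(D-\alpha_1)(D-\alpha_2)$. Then \eqref{light} and Lemma \ref{count} give
\[
2\omega'\le\sum_{i=1}^2\sum_{z\in Z_i}\min\{d_{H_i'}(z),D-\alpha_{3-i}\}
\le2D^2-2P+\alpha_1(2-\alpha_2)^++\alpha_2(2-\alpha_1)^+.
\]
Whenever $\alpha_{3-i}\le1$, we have $P\ge D-1\ge\alpha_i$. If $\alpha_1\alpha_2=0$, one of the last two terms vanishes and the other is at most $2P$. Otherwise each is at most $P$.
\end{proof}

If $\omega'\le g$, then $\omega(\Gamma)\le\binom{q-1}2+g$ and we are done. So assume $\omega'>g\ge D^2$. By the claim we may assume $Z_2=\emptyset$.

If some $v$ has $d^*(v)\ge d_I(u)$, put $H=H_1$; then $\nu(H)\le\varphi_H(v)\le D$ by \eqref{heavy}. Otherwise put $H=H_1'$; then $\nu(H)\le D$ by \eqref{light}, and $d^*(v)\le2\mu(v)$ for all poor $v$ by \eqref{poor}. In both cases $H$ is $\cF$-free, $\omega'\le e(H)$, and the isolated vertices of $H$ contribute at most $0$ to \eqref{omega}.

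By Lemma \ref{reduce}, $k$ is odd, $r\ge D/2$, and all edges of $H$ lie within two disjoint $k$-sets. Hence $\omega'\le kD$, and $g=D^2+D/2$ by Theorem \ref{gvalue}(a). Each of the two sets contains a vertex with $d^*=D$ and $\mu=0$, since otherwise $\omega'\le kD-k/2<g$. These two vertices $v_1,v_2$ are not poor, so they are the centers of disjoint copies of $S_D$ in $H$.

It remains to show that $e(\Gamma[W])\le\beta$. If not, there is a vertex $y\in B$ of degree $b+2$ with neighbors $u_1,u_2$ of degree $k$, and some $z\in W$ has at least $b$ neighbors in $W$. Map $y,u_1,u_2$ to $z,v_1,v_2$. Map the rest of $A$ onto $W-z$, with the other neighbors of $y$ going to neighbors of $z$. Map $B-y$ into $Y_2$. The leaves of the two stars serve as apexes for the edges at $u_1,u_2$ that miss $y$. Every other edge of $T$ forms a triangle with a new vertex of $Y_1\cup Y_2$. Lengthening gives $T_o$, a contradiction. Thus $\omega(\Gamma)\le\beta+k(k-1)$, and Theorem \ref{tame} is proved. \qed

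\section{Remarks on the hypotheses}

\noindent\textbf{The range of $n$.} Let $T$ be $S_{s+1}$, $s\ge2$, with one edge subdivided, and let all cycles have length $5$. Then $h=4s+9$, $q=2$ and $c(T_o)=0$. The formula of Theorem \ref{main} is therefore at most $\lfloor n^2/4\rfloor+n/2$. On the other hand, placing $K_{s,s}$ in a class of $T_2(n)$ creates no odd-ballooning of $S_{s+1}$. So the formula fails for $4s\le n<2s^2$, and the order $h^2$ cannot be lowered.

\medskip\noindent\textbf{The crosscut number.} Let $T$ be a path $uxyv$ with $s\ge3$ leaves attached to each of $u$ and $v$; such double brooms also appear in \cite{CY}. Both classes have size $a=s+2$, but $q=3$ and $\cB(T)=\emptyset$, and $xy$ is critical. If $xy$ is of Type II, Theorems \ref{main} and \ref{tame} give $\ex(n,T_o)=e(G(n,3))+1$. This is less than $e(G(n,a))$, so $q$ is needed in \eqref{eq:ZC} even for good balloonings.

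\medskip\noindent\textbf{Tameness.} In the same tree, let $xy$ be of Type I. Take $H_1=K_{s-2,s-2}$ and $Z_2=\emptyset$, with no edges of the template meeting $W$. In an expansion, a vertex outside $W$ can lie on at most $2+(s-2)$ cycles of a copy of $T_o$. This forces $W=\{u,v\}$. The triangle on $xy$ then uses an edge of $H_1$, so $x$ or $y$ lies in $Z_1$. This is impossible, as both have a neighbor in $W$. Hence $c(T_o)\ge(s-2)(s-6)$. Shortening a single cycle has raised the constant from $1$ to order $e(T)^2$.

For the first kind, the inequality in the definition of tameness is sharp. Fix $\rho\ge1$ and $k\ge2\rho+2$. Take a path $uy_1u_1y_2u_2\cdots y_\rho u_\rho$, and add leaves so that $d(u)=k$ and $d(u_i)>\rho+m\binom k2$ for all $i$. Let all edges at $u$ be of Type I. Then $q=\rho+1$ and $q-\sigma(u)=\rho$. Take $H_1=mK_k$ and $Z_2=\emptyset$, again with no edges of the template meeting $W$. A copy of $T_o$ in an expansion must have $W=\{u_1,\dots,u_\rho\}$. If $u\in X_1$, it needs $k$ neighbors in $H_1$. If $u\in Y_2$, then $y_1\in Z_1$, although $y_1$ is adjacent to $u_1$. So the template is feasible, and $c(T_o)\ge mk(k-1-2\rho)/2$. This is unbounded for fixed $q$ and $k$.

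\medskip
For balloonings that are not tame, Theorem \ref{main} determines the Tur\'an number by a finite search, but we have no closed formula for $c(T_o)$. Nor do we have one for $g$ in the cases not covered by Theorem \ref{gvalue}. It would be interesting to know whether $c(T_o)$ is always attained by a template with $Z_2=\emptyset$, as it is in the tame case.

\begin{thebibliography}{99}
\bibitem{CY} C. Chi and L.-T. Yuan, The Tur\'an number for the edge blow-up of trees: the missing case, arXiv:2206.05162.
\bibitem{CH} V. Chv\'atal and D. Hanson, Degrees and matchings, J. Combin. Theory Ser. B 20 (1976), 128--138.
\bibitem{Di} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.
\bibitem{EFGG} P. Erd\H os, Z. F\"uredi, R. J. Gould and D. S. Gunderson, Extremal graphs for intersecting triangles, J. Combin. Theory Ser. B 64 (1995), 89--100.
\bibitem{FHLS} L. Fang, X. Huang, H. Lin and J. Shu, On the Tur\'an number of odd-ballooning of 3-chromatic graphs, arXiv:2508.12826.
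\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, J. Combin. Theory Ser. A 45 (1987), 226--262.
\bibitem{Gl} R. Glebov, Extremal graphs for clique-paths, preprint, 2011.
\bibitem{HQL1} X. Hou, Y. Qiu and B. Liu, Extremal graph for intersecting odd cycles, Electron. J. Combin. 23 (2016), P2.29.
\bibitem{HQL2} X. Hou, Y. Qiu and B. Liu, Tur\'an number and decomposition number of intersecting odd cycles, Discrete Math. 341 (2018), 126--137.
\bibitem{KMV} A. Kostochka, D. Mubayi and J. Verstra\"ete, Tur\'an problems and shadows II: trees, arXiv:1402.0544.
\bibitem{Liu} H. Liu, Extremal graphs for blow-ups of cycles and trees, arXiv:1210.7869.
\bibitem{PX} X. Peng and M. Xia, Tur\'an number of the odd-ballooning of complete bipartite graphs, arXiv:2307.04984.
\bibitem{Sim} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, Discrete Math. 7 (1974), 349--376.
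\bibitem{WHLM} A. Wang, X. Hou, B. Liu and Y. Ma, The Tur\'an number for the edge blow-up of trees, arXiv:2008.09998.
\bibitem{Y1} L.-T. Yuan, Extremal graphs for the $k$-flower, J. Graph Theory 89 (2018), 26--39.
\bibitem{Y2} L.-T. Yuan, Extremal graphs for edge blow-up of graphs, arXiv:1908.02025.
\bibitem{ZY} Y. Zhai and X. Yuan, Tur\'an number for odd-ballooning of bipartite graphs, arXiv:2207.01759.
\bibitem{ZKS} H. Zhu, L. Kang and E. Shan, Extremal graphs for odd-ballooning of paths and cycles, Graphs Combin. 36 (2020), 755--766.
\bibitem{ZC} X. Zhu and Y. Chen, Tur\'an number for odd-ballooning of trees, arXiv:2207.11506.
\end{thebibliography}
\end{document}
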